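# Nonperturbative free energy and critical line for $U(1)$ fields on ${\bf S}^2_L\times{\bf S}^2_L$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading large-$L$ free energy of $U(1)$ gauge theory on ${\bf S}^2_L\times{\bf S}^2_L$ by proving matching upper and lower bounds on the full six-matrix integral. There is a first order transition at a finite value of $g^2L^2\log L$. On its strong coupling side the geometry collapses to a point. The critical value stays bounded as the mass $m$ of the normal fields is raised to the cutoff, whereas the one-loop line $g^2L^2\simeq m^2/16$ runs off to infinity. For the action with a Chern–Simons term we express the critical value through the classical minimum, which we bound. For the perfect square action the value is explicit, and we prove that the weak coupling phase is the round ${\bf S}^2\times{\bf S}^2$.

**Keywords:** fuzzy spaces, noncommutative gauge theory, matrix model, free energy, first order transition.

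## 1. Introduction

On a fuzzy space [1] the covariant derivatives are finite matrices, and the same matrices define the geometry. The path integral must therefore decide whether the space exists at all. For one fuzzy sphere, perturbation theory and simulations show a transition to a matrix phase without geometry [2].

Castro-Villarreal, Delgadillo-Blando and Ydri [3] treated ${\bf S}^2_L\times{\bf S}^2_L$. They computed the one-loop potential of the radius for small $m$ and found the coupling at which its local minimum disappears. Their extrapolation to large mass is
$$g_*^2L^2=\frac{m^2+\sqrt2-1}{16},\tag{1.1}$$
from which they concluded that the transition recedes to infinite coupling as $m\to\infty$. Ydri, Rouag and Ramda [4] reached the same conclusion, at one loop and by simulating matrices of size up to 25, for a perfect square action of the kind introduced by Behr, Meyer and Steinacker [5].

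The loss of a local minimum need not be the equilibrium transition. The closest earlier work on this point is by Azuma, Bal, Nagao and Nishimura [6]. At $m=0$ they compared the free energies of several candidate vacua. They found that a single fuzzy ${\bf S}^2$ gives way to the Yang–Mills vacuum at a coupling that contains a logarithm of the matrix size.

Collapse driven by entropy is also familiar from Eguchi–Kawai models [7], and related effects occur in the polarised IKKT model [8] and in massive Yang–Mills matrix models [9]. On the rigorous side, Austing and Wheater proved convergence of Yang–Mills integrals at fixed size [10]. Guionnet and Maurel-Segala analysed the two-matrix commutator model, and reported Shlyakhtenko's observation that three or more matrices should prefer to collapse [11]. We know of no earlier proof of a transition between a fuzzy geometry and a matrix phase.

Our aim is to prove that this transition exists and to locate it. We assume no list of candidate vacua and make no expansion in loops or in $m$. For $m=L^{a+o(1)}$, from a fixed mass up to a mass of order $L$, we find
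$$g_c^2=\frac{e+o(1)}{2\sigma\,L^2\log L},\qquad \sigma=\min(2,\,3-2a).\tag{1.2}$$
Here $e$ is the depth of the classical minimum in a normalization that keeps it bounded as $m,L\to\infty$. In particular, at any fixed $g^2L^2>0$ the equilibrium state is collapsed for all these masses.

Section 2 defines the limiting geometry of a sequence of matrices, and section 3 introduces the two actions. Section 4 derives a nonperturbative effective potential, from which section 5 obtains the transition. We conclude in section 6. The two main estimates are proved in the appendices.

## 2. Fuzzy ${\bf S}^2_L\times{\bf S}^2_L$

Put $N=(L+1)^2$ and $c=L(L+2)/4$. Let $L_I$, $I=1,\dots,6$, be the generators of the representation $(\frac L2,\frac L2)$ of $SU(2)\times SU(2)$, so that $[L_I,L_J]=if_{IJK}L_K$. The tensor $f$ equals $\epsilon$ on each of the triples $123$ and $456$ and vanishes otherwise. The fuzzy coordinates are $L_I/\sqrt c$.

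We write ${\rm tr}={\rm Tr}/N$, $\|A\|^2={\rm tr}A^\dagger A$ and $|A|_2=\sqrt N\|A\|$, and we denote the operator norm by $\|A\|_\infty$. We keep the factor $1/N$ for sub-blocks. For tuples, squared norms are summed. Constants $C$ are independent of $L$. For Hermitian $A,A'$ and any $B$, expansion in eigenbases gives
$$\|f(A)-f(A')\|\le{\rm Lip}(f)\|A-A'\|,\qquad \|[f(A),B]\|\le{\rm Lip}(f)\|[A,B]\|.\tag{2.1}$$

A configuration is a tuple $Y=(Y^{(1)},Y^{(2)})$ of six Hermitian matrices. Its squared radii are $\rho_i=\sum_{a=1}^3(Y_a^{(i)})^2$. For a probability measure $\mu$ on ${\bf R}^6$ define
$$d(Y,\mu)=\inf_X\big\{\|Y-X\|+W_2(\mu_X,\mu)\big\}.$$
Here $X$ runs over commuting Hermitian tuples, $\mu_X$ is the joint eigenvalue distribution, and $W_2$ is the quadratic Wasserstein distance. We write $Y\to\mu$ if $d(Y,\mu)\to0$ as $L\to\infty$. The uniform measure on the product of unit spheres is called $\nu$.

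**Lemma 1.** *Suppose $\|\rho_i\|\le R$ and $\|[Y_I,Y_J]\|\to0$. Then along a subsequence $Y\to\mu$, with $\mu$ in the $W_2$-compact set ${\cal M}_R=\{\mu:\int y_I^4d\mu\le R^2\text{ for all }I\}$.*

*Along such a sequence, let $u$ be a linear form, $f$ a bounded Lipschitz function and $s$ a real number. Then ${\rm tr}f(u(Y))$, ${\rm tr}\,Y_If(u(Y))$ and $\|(Y_I-s)f(u(Y))\|^2$ converge to the corresponding integrals against $\mu$. If $\|\rho_i-s\|\to0$, then $|y^{(i)}|^2=s$ on the support of $\mu$.*

*Proof.* We use the following theorem [12]. Six Hermitian contractions whose commutators have norm $\|\cdot\|$ at most $\delta$, with $\delta$ below an absolute constant, each lie within $5\delta^{1/4^5}$ of commuting Hermitian contractions.

Since ${\rm tr}Y_I^4\le R^2$, truncating the eigenvalues of $Y_I$ at $\pm T$ moves it by at most $R/T$. By (2.1) this does not increase the commutators. Letting $T\to\infty$ slowly gives commuting $X$ with $\|Y-X\|\to0$. By the Hoffman–Wielandt inequality, the marginals of $\mu_X$ are $W_2$-close to measures with fourth moment at most $R^2$. This gives the subsequence.

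The remaining statements follow on replacing $Y$ by $X$, using (2.1) and Hölder's inequality. ∎

If the atoms of $\mu$ have weights $p_k$, we set
$$p(\mu)=\sum_kp_k,\qquad q(\mu)=\sum_kp_k^2\le p(\mu)^2 .$$
The number $q$ is our order parameter. It is $0$ for a measure without atoms, and it is $1$ only for a single point.

## 3. Fuzzy gauge fields

Let $D_I=\sqrt c\,Y_I$ be the covariant derivatives. Model I is the action of [3], and model II is that of [4]:
$$S_{\rm I}=\frac1{g^2}{\rm tr}\Big(-\frac14[D_I,D_J]^2+\frac{2i}3f_{IJK}D_ID_JD_K\Big)+S_m,$$
$$S_{\rm II}=\frac1{4g^2}{\rm tr}\big(i[D_I,D_J]+f_{IJK}D_K\big)^2+S_m,\qquad S_m=\frac{m^2c}{2g^2}\sum_i\|\rho_i-1\|^2 .$$

Put $F_{IJ}=-i\sqrt c\,[Y_I,Y_J]$, $F^{(1)}=(F_{23},F_{31},F_{12})$ and $F^{(2)}=(F_{56},F_{64},F_{45})$. After dropping a constant in model II, both actions take the form $S=(2c/g^2)E$, with
$$E=\frac14\sum_{I<J}\|F_{IJ}\|^2+\sum_i\Big(-\frac\kappa2\,{\rm tr}\,F^{(i)}\!\cdot Y^{(i)}+\frac{m^2}4\|\rho_i-\lambda\|^2\Big).\tag{3.1}$$
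Completing squares gives
$$E+2w=\frac14\sum_{I\le3<J}\|F_{IJ}\|^2+\frac14\sum_i\Big(\|F^{(i)}-\kappa Y^{(i)}\|^2+m^2\|\rho_i-\lambda_*\|^2\Big).\tag{3.2}$$
The constants are as follows.

| Model | $\kappa$ | $\lambda$ | $\lambda_*$ | $w$ |
|---|---|---|---|---|
| I | $\frac23$ | $1$ | $1+\frac2{9m^2}$ | $\frac19+\frac1{81m^2}$ |
| II | $1$ | $1-\frac1{2m^2}$ | $1$ | $\frac14-\frac1{16m^2}$ |

We assume throughout that $m\ge m_0$, where $m_0>0$ in model I and $m_0^2>1/2$ in model II.

The energy $E$ is additive over direct sums. We need three facts about a block of size $n\le N$.

1. Its energy is at least $-2wn/N$, by (3.2).
2. If it is scalar, its energy is nonnegative, and it is zero when $\rho_i=\lambda$.
3. Some block of size $n$ has energy $-wn/N+o(1)$.

For the third fact take $Y^{(1)}=\sqrt{\lambda_*/j(j+1)}\,J$, where $J$ has spin $j=\sqrt{c\lambda_*}/\kappa+O(1)$, and take $Y^{(2)}$ scalar with $\rho_2=\lambda$. Then $\rho_1=\lambda_*$ and $F^{(1)}=(\kappa+o(1))Y^{(1)}$, so the energy per unit trace is $-w+o(1)$. Use as many copies as fit, and fill the remaining $O(L)$ dimensions with scalars of zero energy.

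Define $e=e(L,m)=-\min E$. Facts 1 and 3 and the configuration $D_I=L_I$ give
$$\max\big(\tfrac16,\,w-o(1)\big)\le e\le2w\quad\text{(model I)},\qquad e=2w\quad\text{(model II)}.\tag{3.3}$$
For $m^2<2/9$ we have $w>1/6$ in model I, so there $D_I=L_I$ is not the absolute minimum at large $L$.

## 4. Quantum effective potential

As in [3,5], the partition function $Z=\int dY\exp(-S)$ is an integral over all Hermitian matrices. We normalize the measure by $\int dA\exp(-N^2\|A\|^2)=1$ for each matrix. Define $\Lambda,\beta,\theta,\sigma$ by
$$\Lambda=N^2\log\frac1g,\qquad \beta\Lambda=\frac{2c}{g^2},\qquad g^\theta=\min\Big(g^{1/2},\frac{gL}m\Big),\qquad\sigma=3-2\theta ,$$
so that $S=\beta\Lambda E$. We let $L\to\infty$ with
$$g\to0,\qquad \beta\le C,\qquad gL\le Cm,\qquad m\le CL .\tag{4.1}$$
The third condition allows the whole region below the line (1.1). The fourth says that the mass is at most of the order of the cutoff.

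It suffices to prove each statement along subsequences, so we may assume that all bounded parameters converge. In the limit $\frac12\le\theta\le1$. Factors $C^{N^2}$ are $\exp o(\Lambda)$ and will be negligible.

### The weight of a point

The unit ball of the operator norm has volume at least $C^{-N^2}$, because a Gaussian matrix has bounded norm with probability tending to one. Take $\|Y_I\|_\infty\le g^{1/2}$ for $I=1,2,4,5$. Put
$$Y_3=(\lambda-Y_1^2-Y_2^2)^{1/2}+A,\qquad\|A\|_\infty\le g^\theta,$$
and choose $Y_6$ in the same way. This set has volume at least $C^{-N^2}g^{(2+2\theta)N^2}$.

On it $\|F_{IJ}\|\le CgL$ and $\|\rho_i-\lambda\|\le Cg^\theta$, so the positive terms of (3.1) contribute $O(N^2)$ to $S$. Since ${\rm tr}F_{IJ}=0$, the cubic term contributes $O(N^{3/2}g^{-1/2})$. This is also $O(N^2)$, because $\beta\le C$ implies $g\ge1/N$. Hence
$$\log Z\ge-(5-\sigma+o(1))\Lambda .\tag{4.2}$$

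### Typical configurations

By (4.1), $\beta\Lambda m^2\ge N^2/C$. The last term of (3.2) therefore gives $\int dY\exp(-\frac12\beta\Lambda(E+2w))\le C^{N^2}$. Comparing with (4.2), we find a constant $C_1$ such that $\beta(E+2w)\le C_1$ with probability tending to one.

Integration by parts gives $\beta\Lambda\langle Y\cdot\nabla E\rangle=6N^2$. Completing a square in $F$,
$$Y\cdot\nabla E\ge\sum_i\Big(m^2\|\rho_i\|^2-\big(m^2\lambda+\tfrac9{16}\kappa^2\big){\rm tr}\rho_i\Big)\ge\frac{m^2}2\sum_i\|\rho_i\|^2-Cm^2 .$$
So $\langle\|\rho_i\|^2\rangle\le C$, and the set
$${\cal A}_R=\{\|\rho_i\|\le R,\ \beta(E+2w)\le C_1\}$$
has probability at least $1-C/R^2-o(1)$. On this set (3.2) implies
$$\|[Y_I,Y_J]\|\le\varepsilon:=C_R\,g\sqrt{\log(1/g)},\qquad\|\rho_i-\lambda_*\|\le\eta:=C\frac{gL}m\sqrt{\log(1/g)} .\tag{4.3}$$

### Entropy and energy

The first estimate takes the place of the one-loop determinant. It is proved in appendix A.

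**Lemma 2.** *If $\Omega_L\subset{\cal A}_R$ and $\sup_{Y\in\Omega_L}d(Y,\mu)\to0$, then*
$$\log{\rm vol}\,\Omega_L\le-\big(5-\sigma q(\mu)-o(1)\big)\Lambda .$$

The quantity $1-q$ is familiar as Voiculescu's free entropy dimension of a single variable [13]. Lemma 2 bounds the entropy gained by forming atoms. The next lemma bounds their cost in energy.

**Lemma 3.** *If $Y\to\mu$ and $p=p(\mu)$, then*
$$\liminf E(Y)\ge\max\{-e+wp,\,-2w(1-p)\}\ge-e(1-p^2).$$

*Proof.* We may assume that $E(Y)$ is bounded. Choose finitely many atoms, of total weight $p'$. Appendix B shows that $Y$ can be changed, raising $E$ by at most $o(1)$, into a direct sum of a remainder $Y''$ and scalar blocks of total size $n\ge(p'-o(1))N$.

By fact 2, $E(Y)\ge E(Y'')-o(1)$. By fact 1, $E(Y'')\ge-2w(1-n/N)$. Replacing the scalar blocks by the block of fact 3 gives another configuration of size $N$, so $E(Y'')-wn/N+o(1)\ge-e$. Letting $p'\to p$ proves the first inequality.

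If $p\le w/e$, then $wp\ge ep^2$. If $p>w/e$, then $e(1+p)>e+w\ge2w$. These two cases give the second inequality. ∎

We now combine the lemmas. Let $B_L$ be any events that meet ${\cal A}_R$. By Lemma 1 and (4.3), for some $\delta_L\to0$ the set ${\cal A}_R$ is covered by at most $L$ cells $\{d(Y,\mu_j)\le\delta_L\}$ with $\mu_j\in{\cal M}_R$. Choose the cell in which $B_L\cap{\cal A}_R$ has the largest weight. Along a subsequence its centre converges to some $\mu$.

Let $Y$ minimize $E$, up to $o(1)$, on the part of $B_L\cap{\cal A}_R$ in that cell. Then $Y\to\mu$, and Lemmas 2 and 3 give
$$-\frac1\Lambda\log\int_{B_L\cap{\cal A}_R}dY\exp(-S)\ \ge\ 5-\sigma q+\beta E(Y)-o(1)\ \ge\ V_{\rm eff}(q)-o(1),\tag{4.4}$$
where $q=q(\mu)$ and
$$V_{\rm eff}(q)=5-\sigma q-\beta e\,(1-q).\tag{4.5}$$
This potential is a lower bound on the free energy at given $q$. By (4.2) its value at $q=1$ is attained. We now show that its value at $q=0$ is attained too.

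### The weight of the classical vacuum

Suppose $\beta$ is bounded away from zero. Then $g=L^{-1+o(1)}$ and $gL\to0$. Let $Y^0$ minimize $E$. By (3.2) and Lemmas 1 and 3, a subsequence converges to a measure without atoms. After a generic $SO(3)\times SO(3)$ rotation, the limiting eigenvalue distribution of $U^0=(Y^0_1+Y^0_4)/\sqrt2$ has no atoms either (see appendix A).

Diagonalize $U=(Y_1+Y_4)/\sqrt2$ using Weyl's formula (A.1). Let $x^0_1\le\dots\le x^0_N$ be the eigenvalues of $U^0$. Restrict those of $U$ to $x_i\in x_i^0+\frac gN[i,i+\frac12]$. Restrict the other five components to operator norm balls of radius $g$ about their values in $Y^0$.

All gaps $|x_i-x_j|$ are at least $g/2N=g^{O(1)}$. The limiting fraction of gaps below $\delta$ tends to zero with $\delta$. The Vandermonde determinant and the $x$ integration thus contribute at least $\exp(-o(\Lambda))$. The five balls contribute at least $C^{-N^2}g^{5N^2}$.

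On this set $F_{IJ}$ and $m\rho_i$ differ from their values at $Y^0$ by $O(gL)$ in the norm $\|\cdot\|$. So $E=-e+o(1)$, and
$$\log Z\ge-(5-\beta e+o(1))\Lambda .\tag{4.6}$$

## 5. The ${\bf S}^2_L\times{\bf S}^2_L$-to-matrix phase transition

The potential (4.5) is linear in $q$. Its minimum therefore jumps from one end of the interval to the other.

**Theorem.** *In both models, under (4.1),*
$$-\frac{\log Z}{N^2\log(1/g)}=5-\max(\sigma,\beta e)+o(1).\tag{5.1}$$

*(a) Matrix phase. If $\limsup(\beta e-\sigma)<0$, then $\sum_I\|Y_I-{\rm tr}Y_I\|^2\to0$ in probability. If $\beta$ is also bounded away from zero, then $E\to0$ in probability.*

*(b) Geometric phase. If $\liminf(\beta e-\sigma)>0$, then $E+e\to0$ in probability. Every limit of configurations with $E+e\to0$ is a measure without atoms. In model II, $\|F_{IJ}-f_{IJK}Y_K\|\to0$ and $d(Y,\nu)\to0$ in probability.*

*Proof.* For large $R$ the set ${\cal A}_R$ carries at least half of $Z$. Then (4.4), with $B_L$ the whole space, gives the upper bound on $Z$ in (5.1). The lower bound is (4.2) if $\beta e\le\sigma$, and (4.6) otherwise.

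To show that $B_L$ has vanishing probability, it suffices to show that the bound (4.4) strictly exceeds (5.1) in the limit, for each fixed $R$. We then let $R\to\infty$. Fix $\tau>0$.

(a) If $B_L=\{\sum_I\|Y_I-{\rm tr}Y_I\|^2\ge\tau\}$, then $\mu$ has positive variance, so $q<1$. If $B_L=\{E\le-\tau\}$, then $q<1$ by Lemma 3. In both cases $V_{\rm eff}(q)>5-\sigma$. If $B_L=\{E\ge\tau\}$, the middle expression in (4.4) is at least $5-\sigma+\beta\tau-o(1)$.

(b) Take $B_L=\{E\ge-e+\tau\}$. If $q>0$, then $V_{\rm eff}(q)>5-\beta e$. If $q=0$, the middle expression in (4.4) is at least $5-\beta e+\beta\tau-o(1)$. This proves that $E+e\to0$. The absence of atoms follows from Lemma 3.

In model II we have $e=2w$, so every square in (3.2) tends to zero. Any limit $\mu$ is then supported on the product of unit spheres. For $k\in{\bf R}^6$, cyclicity of the trace gives ${\rm tr}\big([Y_I,k\cdot Y]\exp(ik\cdot Y)\big)=0$. Multiplying by $-i\sqrt c$ and taking the limit,
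$$f_{IJK}\,k_J\int y_K\exp(ik\cdot y)\,d\mu=0 .$$
So the Fourier transform of $\mu$ is invariant under $SO(3)\times SO(3)$, and $\mu=\nu$. ∎

Part (b) extends to all weaker couplings, because at fixed $L$ and $m$ the probability of $\{E\ge-e+\tau\}$ decreases as $1/g^2$ increases.

The transition is of first order: $E$ jumps from $-e$ to $0$, and $q$ jumps from $0$ to $1$. No partially collapsed phase lies in between.

Let $m=L^{a+o(1)}$. Near the transition $\log(1/g)\sim\log L$, so $\theta\to\max(\frac12,a)$ and $\beta\sim1/(2g^2L^2\log L)$. The condition $\beta e=\sigma$ is then the critical line (1.2). With (3.3) we obtain these asymptotic values of $g_c^2L^2\log L$.

| Mass | $\sigma$ | Model I | Model II |
|---|---|---|---|
| fixed | $2$ | $e/4$ | $\frac18\big(1-\frac1{4m^2}\big)$ |
| $1\ll m\le\sqrt L$ | $2$ | $e/4\in[\frac1{24},\frac1{18}]$ | $\frac18$ |
| $m\propto L$ | $1$ | $e/2\in[\frac1{12},\frac19]$ | $\frac14$ |

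A large mass fails to protect the geometry for a simple reason. The one-loop calculation follows the ray $D_I=\phi L_I$, along which the mass term resists shrinking. The matrices can instead collapse to a point lying on the two spheres, where the mass term offers no resistance. Such points appear in [5] as the building blocks of fluxon solutions.

Masses above the cutoff do not help either.

**Proposition.** *Let $m=L^{a+o(1)}$ with $1\le a<\infty$, let $g=L^{-1+o(1)}$, and suppose $\limsup\beta e<1$. Then in both models, for every $\delta_L\to0$, the probability that $d(Y,\nu)\le\delta_L$ tends to zero.*

*Proof.* The bound (4.2), the estimates on ${\cal A}_R$, and steps 1 and 2 of appendix A do not use $m\le CL$. Here $\theta\to a$, so $\log Z\ge-(2+2a+o(1))\Lambda$.

Consider the part of ${\cal A}_R$ where $d(Y,\nu)\le\delta_L$. Steps 1 and 2 with $q=0$ bound the volume available to $Y_1,Y_2,Y_4,Y_5$ by $g^{(3-o(1))N^2}$. Fix these four matrices and put $M=\lambda_*-Y_1^2-Y_2^2$. By (4.3),
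$$\|M-Y_3^2\|\le\eta,\qquad\|Y_3\|_\infty^2\le\lambda_*+\sqrt N\eta\le L^{o(1)}.$$
Hence $\|[M,Y_3]\|\le g^{a-o(1)}$.

The eigenvalue distribution of $M$ tends to the law of $y_3^2$ under $\nu$, which has no atoms. Applying (A.2) in an eigenbasis of $M$ bounds the volume available to $Y_3$ by $g^{(a-o(1))N^2}$. The same holds for $Y_6$.

The weight of the set is thus at most $\exp[-(3+2a-\beta e-o(1))\Lambda]$, which is $o(Z)$. ∎

## 6. Conclusion

We have proved that $U(1)$ gauge theory on ${\bf S}^2_L\times{\bf S}^2_L$ has a first order transition on the line (1.2), for all masses from a fixed $m_0$ up to the cutoff. At large $m$ the critical $g^2$ lies below the one-loop line (1.1) by a factor of order $m^2\log L$. At any fixed $g^2L^2>0$, no mass growing as a power of $L$ makes the round ${\bf S}^2\times{\bf S}^2$ the equilibrium state. For the perfect square action we have also proved that this four-dimensional geometry does emerge at weak coupling.

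Three questions remain open.

- In model I we have not evaluated $e$ exactly, nor shown that the phase without atoms is the round product of spheres. Both are now questions about the classical action alone.
- The line (1.1) may still mark the limit of metastability seen in simulations. We prove nothing about lifetimes.
- We integrate over the traces of the matrices, as in [3,5]. The traceless ensemble is not covered.

## Appendix A. Proof of Lemma 2

For $n\le N$, Weyl's formula for an invariant function of an $n\times n$ Hermitian matrix reads
$$\int f\,dA=a_n\int f\prod_{i<j}x_{ij}^2\prod_i\sqrt{\frac N\pi}\,dx_i,\qquad a_n=\frac{(2N)^{n(n-1)/2}}{\prod_{j=1}^nj!},\tag{A.1}$$
where $x_{ij}=|x_i-x_j|$. Since $1\le(2N)^j/j!\le\exp(2N)$ for $j<n$, we have $1/n!\le a_n\le\exp(2Nn)$.

We bound the indicator of each condition $\|B\|\le Cs$ by $C^{N^2}\exp(-N^2\|B\|^2/s^2)$. For $U={\rm diag}(x)$,
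$$\int dA\,\exp\Big[-N^2\Big(\frac{\|[U,A]\|^2}{\varepsilon^2}+\|A\|^2\Big)\Big]=\prod_{i<j}\frac{\varepsilon^2}{\varepsilon^2+x_{ij}^2},\tag{A.2}$$
with one factor for each complex entry. Adding a constant matrix to $[U,A]$ can only decrease this Gaussian integral.

**Choice of axes.** Put $u(y)=(y_1+y_4)/\sqrt2$. By Fubini's theorem, after almost every $SO(3)\times SO(3)$ rotation the set $\{y\ne y',\ u(y)=u(y')\}$ has $\mu\otimes\mu$ measure zero. If $\theta>\frac12$, then $\eta=g^{\theta+o(1)}\to0$, and $\mu$ lives on spheres of positive radius. In that case we can also arrange that $y_3,y_6\ne0$ at every atom. We rotate $\Omega_L$ accordingly, and enlarge it so that it is invariant under unitary conjugation.

Use the variables $U,V=(Y_1\pm Y_4)/\sqrt2$ and $Y_2,Y_5,Y_3,Y_6$, and diagonalize $U$. Fix $\tau>0$. By Lemma 1, for small $\delta$ and large $L$, at most $(q+\tau)N^2$ ordered pairs have $x_{ij}\le\delta$. This holds uniformly on $\Omega_L$, since every sequence drawn from these sets converges to $\mu$. Constants below may depend on $\tau$ and $\delta$.

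**Step 1: the pair $(U,V)$.** The integral (A.2) over $V$ cancels the Vandermonde determinant. The remaining $x$ integral is over the ball $\sum x_i^2\le CN$. This pair contributes at most $C^{N^2}\varepsilon^{N(N-1)}$.

**Step 2: the pair $(A,B)=(Y_2,Y_5)$.** We claim that at fixed $x$ its volume is at most
$$C^{N^2}\prod_{i<j}\min\big(\varepsilon^2,\ \varepsilon^4/x_{ij}^4\big).\tag{A.3}$$

Cut the real line into bins of width $\sqrt\varepsilon$, and group the indices by the bin containing $x_i$. Fix the entries that join different bins. A diagonal block of $[A,B]$ is then $[A_b,B_b]$ plus a constant matrix.

For a block of size $n$, integrate over $B_b$ using (A.2), and then over $A_b$ using (A.1). The Vandermonde determinant cancels again, as in Hoppe's two-matrix model [1]. The result is at most $a_n\varepsilon^{n(n-1)}$. The product of the $a_n$ over all blocks is at most $\exp(2N^2)$. Thus each pair within a bin contributes $\varepsilon^2$.

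Next integrate the entries joining different bins, using the bounds on $[U,A]$ and $[U,B]$. Each such pair contributes at most $\varepsilon^4/x_{ij}^4$. This exceeds the factor in (A.3) only if $s=x_{ij}/\sqrt\varepsilon<1$, and then by $s^{-4}$.

If the offset of the bins is uniformly random, such a pair is separated with probability $s$. Since $4s\log(1/s)\le2$, some offset makes the total excess at most $\exp(N^2)$. This proves (A.3).

The pair therefore contributes at most $C^{N^2}\varepsilon^{(2-q-2\tau)N^2}$ for large $L$. If $\theta=\frac12$, apply the same bound to $(Y_3,Y_6)$. The total exponent of $g^{N^2}$ is then $5-2q-O(\tau)$, as required.

**Step 3: the matrices $Y_3,Y_6$ when $\theta>\frac12$.** Fix the other four matrices. Choose finitely many atoms $y^k$ with $\sum p_k^2\ge q-\tau$. Let $P_k$ project on the indices with $|x_i-u(y^k)|\le\delta/2$. For small $\delta$ these projectors are mutually orthogonal. Their ranks satisfy $n_k\ge(p_k-o(1))N$.

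Let $f$ be a Lipschitz function with $0\le f\le1$, equal to $1$ within $\delta/2$ of $u(y^k)$ and to $0$ beyond $\delta$. By Lemma 1,
$$\limsup\|(Y_3-y^k_3)P_k\|^2\le\int(y_3-y_3^k)^2f(u(y))^2d\mu .$$
The right side tends to zero with $\delta$, by the choice of axes. So we may assume that the block $P_kY_3P_k$ has at most $\tau N$ eigenvalues farther than $|y^k_3|/2$ from $y^k_3$.

All pairs with $x_{ij}>\delta$ lie outside these blocks. By (A.2), the entries of $Y_3$ outside the blocks have volume at most $C^{N^2}\varepsilon^{(1-q-\tau)N^2}$. Fix those entries.

By (4.3), any two admissible values $A,A'$ of block $k$ satisfy $\|A^2-A'^2\|\le2\eta$. Let $Q,Q'$ be their spectral projectors on the eigenvalues within $|y_3^k|/2$ of $y_3^k$, and put $H=A-A'$. The identity
$$Q(A^2-A'^2)Q'=A\,(QHQ')+(QHQ')\,A',$$
read in the two eigenbases, gives $\|QHQ'\|\le2\eta/|y^k_3|$. The difference $H-QHQ'$ has bounded norm and rank at most $r=\lfloor2\tau N\rfloor$.

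A matrix of that kind is an $n_k\times r$ contraction times an $r\times n_k$ matrix of bounded norm. Taking $\eta$-nets for the two factors, we cover all admissible $A$ by $(C/\eta)^{4n_kr}$ balls of radius $C\eta$. Each ball has volume at most $C^{N^2}\eta^{n_k^2}$.

Hence $Y_3$ contributes at most
$$C^{N^2}\varepsilon^{(1-q-\tau)N^2}\eta^{(q-10\tau)N^2},$$
and so does $Y_6$. The total exponent of $g^{N^2}$ is
$$1+(2-q)+2(1-q+\theta q)-O(\tau)=5-\sigma q-O(\tau).$$
Letting $\tau\to0$ completes the proof. ∎

## Appendix B. Separating an atom

Let $Y\to\mu$ with $E(Y)$ bounded, and let $\mu$ have an atom of weight $p_1$ at $y$. We construct $Y'$ such that
$$\|Y'-Y\|_\infty\to0,\qquad E(Y')\le E(Y)+o(1),$$
and $Y'$ equals the scalar $y$ on a subspace of dimension at least $(p_1-o(1))N$. The construction respects direct sums and leaves scalar blocks at other points unchanged. It can therefore be repeated for finitely many atoms.

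**The distance operator.** Put $W=Y-y$ and $r=(\sum_IW_I^2)^{1/2}$. By (3.2), the quantities $\|Y\|$, $m\|\rho_i-\lambda_*\|$ and $|[W_I,W_J]|_2$ are bounded.

Since $W_J^2\le r^2$, we can write $W_J=K_Jr=rK_J^\dagger$ with $\|K_J\|_\infty\le1$. Then
$$r[W_I,r]+[W_I,r]r=[W_I,r^2]=\sum_J\big([W_I,W_J]K_J\,r+r\,K_J^\dagger[W_I,W_J]\big).$$
In an eigenbasis of $r$, divide the $(i,j)$ entry by $r_i+r_j$. This gives $|[W_I,r]|_2\le C$.

For each fixed $\delta>0$, the operator $r$ has at least $(p_1-o(1))N$ eigenvalues in $[0,\delta]$. To see this, take commuting $X$ with $\|Y-X\|\to0$ and $\mu_X\to\mu$. Let $P$ be its spectral projector on the ball of radius $\delta'$ about $y$. Then ${\rm tr}P\ge p_1-o(1)$ and ${\rm tr}Pr^2\le\delta'^2+o(1)$. So ${\rm tr}\,{\bf 1}_{r\le\delta}\ge p_1-\delta'^2/\delta^2-o(1)$, and $\delta'$ is arbitrary.

Given an integer $k$, consider the $k$ disjoint windows $[k^{-j},k^{1-j})$, $j=1,\dots,k$. For one of them, say $[\delta,k\delta)$, the rows of the matrices $[W_I,r]$ with $r_i$ in the window have total squared norm $|\cdot|_2^2$ at most $C/k$. Let $k\to\infty$ so slowly that ${\rm tr}\,{\bf 1}_{r\le\delta}\ge p_1-o(1)$ still holds. Note that $\delta\to0$.

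**Cutting.** Take fixed Lipschitz functions $h,\bar h\ge0$ of $r/\delta$ with $h^2+\bar h^2=1$, where $h=0$ for $r\le\delta$ and $h=1$ for $r\ge2\delta$. Set $W'_I=hW_Ih$. Then $W'$ vanishes on the subspace $r\le\delta$, and $\|W_I'-W_I\|_\infty\le4\delta$.

Let $\psi$ be any fixed Lipschitz function of $r/\delta$ that is constant for $r\ge2\delta$. Then
$$([W_I,\psi]\,r)_{ij}=[W_I,r]_{ij}\ \frac{r_j(\psi_i-\psi_j)}{r_i-r_j}.\tag{B.1}$$
The last factor is bounded. For $r_j\le4\delta$ this is the Lipschitz bound. For $r_j>4\delta$ the factor vanishes unless $r_i<2\delta$, and then $r_j/|r_i-r_j|\le2$.

So $[W_I,\psi]W_J$ and $W_J[W_I,\psi]$ are bounded in $|\cdot|_2$. Moving functions of $r$ to the left, we conclude that
$$\big|[\psi_1W_I\psi_2,\ \psi_3W_J\psi_4]\big|_2\le C\tag{B.2}$$
for any four such functions.

We also have $|h[W_I,h^2]r|_2\to0$. The rows with $r_i<\delta$ vanish. The rows in the window are small by its choice. In the rows with $r_i\ge k\delta$, the last factor of (B.1) is at most $2/(k-2)$ in modulus. Therefore
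$$\big|[W'_I,W'_J]-h^3[W_I,W_J]h\big|_2\to0 .$$

Since $c/N$ is bounded, the first term of (3.1) increases by at most $o(1)$. The cubic term is invariant under translations. It changes by $o(1)$, because $\|h^2W_Ih^4-W_I\|_\infty\le4\delta$. If $m$ is bounded, the mass term changes by $O(\delta)$, and $Y'=y+W'$ has all the required properties.

**Restoring the radii when $m\to\infty$.** In this case $y$ lies on the product of unit spheres, and we rotate so that $y^{(i)}=(0,0,1)$. Since $m|\lambda-1|\to0$, we may replace $\lambda$ by $1$ in the mass term. For the first triple of $y+W'$, direct expansion gives
$$\rho_1'-1=h(\rho_1-1)h-B,\qquad B=\sum_{a=1}^3G_a^\dagger G_a,\qquad G_I=\bar hW_Ih,$$
with $\|G_I\|_\infty\le2\delta$. We cancel $B$ by correcting $W_3'$.

Let $T$ be $W_3'$ with its eigenvalues truncated at $\pm\frac1{10}$, and put
$$\Gamma=\big((1+T)^2+B\big)^{1/2}-(1+T).$$
The binomial series in $2T+T^2+B$ expresses $\Gamma$ as a geometrically convergent sum of words in $T$ and $B$, each containing $B$. So $\|\Gamma\|_\infty\le C\delta^2$, and $\Gamma$ vanishes on the subspace $r\le\delta$. Define $Y'$ by adding $\Gamma$ to the third component of $y+W'$, and its analogue $\tilde\Gamma$ to the sixth.

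By (B.2) and (2.1), the matrices $W'_I$, $G_I$, $G_I^\dagger$, $T$ and $\tilde T$ have pairwise commutators bounded in $|\cdot|_2$. The matrix $B$ is quadratic in the $G$'s. The Leibniz rule therefore shows that $B$, and then $\Gamma$, commute with each of them up to $O(\delta)$ in $|\cdot|_2$. The same holds for $\tilde\Gamma$, and one more application gives $|[\Gamma,\tilde\Gamma]|_2\le C\delta$. The correction thus changes the first two terms of (3.1) by $o(1)$.

By the definition of $\Gamma$, the corrected radius satisfies
$$\rho_1(Y')-1=h(\rho_1-1)h+\{W_3'-T,\Gamma\}.\tag{B.3}$$
It remains to bound the anticommutator. Let $Q$ be the spectral projector of $|W_3'|$ on $(\frac1{10},\infty)$, so that $|G_aQ|_2\le10\,|G_aW_3'Q|_2$. The range of $G_a$ lies in the subspace $r\le2\delta$, on which $W_3'$ has norm at most $2\delta$. With (B.2) this gives
$$|G_aW_3'Q|_2\le|W_3'G_aQ|_2+C\le20\,\delta\,|G_aW_3'Q|_2+C .$$
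Hence $|G_a(W_3'-T)|_2\le|G_aW_3'Q|_2\le C$, and so $|(W_3'-T)B|_2\le C\delta$.

Every word in $\Gamma$ begins with $T^jB$ for some $j\ge0$, and $T$ commutes with $W_3'$. The anticommutator in (B.3) is therefore $O(\delta)$ in $|\cdot|_2$. Since $m\le C\sqrt N$,
$$m\|\rho_1(Y')-1\|\le m\|\rho_1-1\|+C\delta .$$
The same holds for $\rho_2$, and so $E(Y')\le E(Y)+o(1)$. ∎

## References

[1] J. Hoppe, MIT PhD thesis (1982); J. Madore, Class. Quant. Grav. **9** (1992) 69.

[2] T. Azuma, S. Bal, K. Nagao, J. Nishimura, hep-th/0401038; P. Castro-Villarreal, R. Delgadillo-Blando, B. Ydri, hep-th/0405201; R. Delgadillo-Blando, D. O'Connor, B. Ydri, arXiv:0712.3011 and arXiv:0806.0558.

[3] P. Castro-Villarreal, R. Delgadillo-Blando, B. Ydri, *Quantum effective potential for $U(1)$ fields on $S^2_L\times S^2_L$*, hep-th/0506044.

[4] B. Ydri, A. Rouag, K. Ramda, *Emergent fuzzy geometry and fuzzy physics in 4 dimensions*, arXiv:1607.08296.

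[5] W. Behr, F. Meyer, H. Steinacker, *Gauge theory on fuzzy $S^2\times S^2$ and regularization on noncommutative ${\bf R}^4$*, hep-th/0503041.

[6] T. Azuma, S. Bal, K. Nagao, J. Nishimura, *Perturbative versus nonperturbative dynamics of the fuzzy $S^2\times S^2$*, hep-th/0506205.

[7] G. Bhanot, U. Heller, H. Neuberger, Phys. Lett. B **113** (1982) 47; M. Teper, H. Vairinhos, hep-th/0612097; T. Azeyanagi, M. Hanada, T. Hirata, T. Ishikawa, arXiv:0711.1925.

[8] S. Hartnoll, J. Liu, *Statistical physics of the polarised IKKT matrix model*, arXiv:2504.06481.

[9] A. Martina, H. Murali, *On the strong coupling limit of Yang–Mills matrix models*, arXiv:2607.21593.

[10] P. Austing, J. Wheater, *Convergent Yang–Mills matrix theories*, hep-th/0103159.

[11] A. Guionnet, É. Maurel-Segala, *Matrix models at low temperature*, arXiv:2210.05239.

[12] L. Glebsky, arXiv:1002.3082; in the form of N. Filonov, I. Kachkovskiy, *A Hilbert–Schmidt analog of Huaxin Lin's theorem*, arXiv:1008.4002, Theorem 3.

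[13] D. Voiculescu, Invent. Math. **118** (1994) 411.
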